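\documentclass[12pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\textup{\alph*})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\mcl}{\mathcal{M}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand\abrac[1]{\left\langle #1 \right\rangle}
\newcommand\norm[1]{\left\Vert #1 \right\Vert}

\title{Rigidity of complete Riemannian manifolds indexing a fractional L\'evy field with $H>1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study which complete Riemannian manifolds index a fractional L\'evy field with Hurst parameter $H>1/2$. First, we show that such a manifold has no cut points. We then prove that it is isometric to Euclidean space if it is a surface, if its sectional curvature is non-positive, if its Ricci curvature is non-negative, or if it is homogeneous. For these classes, this gives a negative answer to a question in \cite{AH26} and extends a rigidity statement known for $H=1$ to the optimal range of $H$. It also shows that the persistence exponent found in \cite{AH26} is valid there for every $H$ for which the field exists.
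\end{abstract}

\textbf{Math subject classification (2020):} 60G22, 60G60, 53C24 (primary); 60G15, 53C20, 53C30 (secondary)

\allowdisplaybreaks

\section{Introduction}

Fractional Brownian motion can be defined by a formula that makes sense on every metric space. Whether a process satisfying this formula exists depends on the geometry of the space and on the Hurst parameter $H$. This existence problem goes back to L\'evy \cite{Levy}, and it precedes any question about the sample paths. On Euclidean space every $H\in(0,1]$ is admissible, while on spheres and hyperbolic spaces the admissible values are exactly $H\le 1/2$, cf.\ \cite{Istas05}. Aurzada and Helmer \cite{AH26} recently determined the persistence exponent of these fields on Riemannian manifolds for $H\le 1/2$. They ask for an example with $1/2<H<1$ on a manifold that is not locally Euclidean. In this work we consider complete manifolds and show that, in the main classes studied in Riemannian geometry, no such example exists.

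For background on the existence problem we refer to \cite{Gangolli, FH74}, to the survey \cite{Istas12} and to the thesis \cite{Venet}. Our references for geometry are \cite{Chavel} and \cite{BH}.

\paragraph*{\textit{Our framework.}}
Let $\mcl$ be a smooth, connected, $d$-dimensional Riemannian manifold without boundary, with geodesic distance $d(.,.)$ and a fixed point $O$. A \emph{fractional L\'evy field} on $\mcl$ with Hurst parameter $H>0$ is a centred Gaussian field $(X_H(x))_{x\in\mcl}$ with $X_H(O)=0$ and
\begin{align*}
    \mathbb{E}\left[(X_H(x)-X_H(y))^2\right]=d(x,y)^{2H},\qquad x,y\in\mcl.
\end{align*}
If it exists for some $H$ then it exists for all smaller values, cf.\ \cite[Prop.\ 2.5]{Istas12}. The admissible Hurst parameters therefore form an interval, and the question is whether this interval can end strictly between $1/2$ and $1$.

\paragraph*{\textit{Main results.}}
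Our first result holds for all complete manifolds.

\begin{thm}\label{thm_cut}
    Let $\mcl$ be complete and suppose that the fractional L\'evy field on $\mcl$ exists for some $H>1/2$. Then every geodesic of $\mcl$ is length minimising for all times. In particular, $\mcl$ has no conjugate points and $\exp_O:\R^d\to\mcl$ is a diffeomorphism.
\end{thm}

This leaves many candidates, among them all complete simply connected manifolds of non-positive curvature. The following rigidity theorem is our main result.

\begin{thm}\label{thm_main}
    Let $\mcl$ be complete and suppose that the fractional L\'evy field on $\mcl$ exists for some $H>1/2$. Assume that one of the following holds:
    \begin{enumerate}
        \item $d=2$;
        \item the sectional curvature of $\mcl$ is non-positive;
        \item the Ricci curvature of $\mcl$ is non-negative;
        \item $\mcl$ is homogeneous.
    \end{enumerate}
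    Then $\mcl$ is isometric to $\R^d$.
\end{thm}

Part (a) makes no assumption on the curvature, the topology or the behaviour at infinity. Part (b) requires no symmetry and no lower curvature bound. In both cases an arbitrarily small amount of curvature, in an arbitrarily small region, rules out all $H>1/2$ at once. Part (c) follows directly from Theorem~\ref{thm_cut} and the splitting theorem, whereas the other three parts need separate arguments.

The statement is specific to Riemannian metrics. Indeed, for $1/2<H<1$ a sum of $d$ independent fractional Brownian motions, one for each coordinate, is a fractional L\'evy field on $\R^d$ with the $\ell^{2H}$-norm. The threshold $1/2$ is optimal, as the next corollary shows.

\begin{cor}\label{cor_sharp}
    On a complete, simply connected, non-flat surface without conjugate points, the fractional L\'evy field exists if and only if $H\le 1/2$.
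\end{cor}
\begin{proof}
    Any two points are joined by exactly one geodesic. Hence the white noise construction of Morozova and Chentsov \cite{MC68}, see also \cite[Sec.\ 2]{Venet}, yields the field with $H=1/2$ on the whole surface. The converse is Theorem~\ref{thm_main} (a).
\end{proof}

We also obtain the persistence exponent without any restriction on $H$.

\begin{cor}\label{cor_pers}
    Let $\mcl$ be complete and satisfy one of \textup{(a)--(d)} in Theorem~\ref{thm_main}. For every $H\in(0,1)$ for which the fractional L\'evy field exists, and for every relatively compact neighbourhood $K$ of $O$, its continuous version satisfies
    \begin{align*}
        \mathbb{P}\left(\sup_{x\in K}X_H(x)<\eps\right)=\eps^{\frac dH+o(1)},\qquad\text{as }\eps\searrow0.
    \end{align*}
\end{cor}
\begin{proof}
    For $H\le1/2$ this is \cite[Thm.\ 1.2]{AH26}. For $H>1/2$ we have $\mcl=\R^d$, and \cite[Thm.\ 3]{Molchan} applies.
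\end{proof}

The proofs rest on the following observation. For $H>1/2$, the average of the field along a geodesic segment is differentiable in mean square when the segment is moved sideways. This forces more smoothness on the distance function than curved spaces can provide. In parts (a) and (b) the lack of smoothness is found at infinity, where curvature creates a jump in a second derivative of the limiting distance.

\paragraph*{\textit{Outline of this article.}}
Section~\ref{sec_related} discusses related work. In Section~\ref{sec_cut} we derive three metric inequalities and prove Theorem~\ref{thm_cut} and Theorem~\ref{thm_main} (c). Section~\ref{sec_cones} contains the differentiability statement for fields indexed by metric cones. It is applied to surfaces in Section~\ref{sec_surfaces} and to non-positive curvature in Section~\ref{sec_hadamard}. Homogeneous manifolds are treated in Section~\ref{sec_homogeneous}. A lemma on conformal metrics is proved in the appendix.

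\subsection{Related work and open problems}\label{sec_related}

\paragraph*{\textit{Earlier non-existence statements.}}
The closest result is \cite[Thm.\ 1]{FLH}, which shows that $H=1$ forces flatness. Its mechanism is that for $H=1$ the field itself is an isometric embedding into a Hilbert space, which is no longer so for $H<1$. For $H<1$, the results known to us concern particular spaces \cite{FH74, Istas05, Istas12} or make use of closed geodesics or non-trivial topology \cite{HKM, Venet}. They do not apply to a general metric on $\R^d$. Examples with $H>1/2$ do exist on certain trees \cite[Thm.\ 2.15]{Istas12}.

\paragraph*{\textit{Origin of the tools.}}
Inequalities like those in Lemma~\ref{lem_ineq} (a) and (b) are classical, cf.\ Enflo \cite{Enflo}. In Section~\ref{sec_surfaces} we integrate the Riccati equation as in Hopf's theorem on tori \cite{Hopf}. Non-compact versions of that method were developed by Burns and Knieper \cite{BK} and by Bangert and Emmerich \cite{BE}, and our Lemma~\ref{lem_finite} is a conformal variant of their differential inequalities. The use of a logarithmic potential follows Huber \cite{Huber}. In Section~\ref{sec_hadamard}, the use of geodesic simplices to bound a dimension is in the spirit of Kleiner \cite{Kleiner}, and the study of antipodal sets is modelled on the theory of Blaschke manifolds \cite{Besse}. The amenability argument in Lemma~\ref{lem_solvable} is due to Guentner and Kaminker \cite{GK}.

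\paragraph*{\textit{What remains open.}}
We expect the conclusion of Theorem~\ref{thm_main} to hold for every complete manifold. We do not prove this for $d\geq3$ outside the classes (b)--(d). Theorem~\ref{thm_cut} reduces the problem to metrics on $\R^d$ without conjugate points. In particular, by a theorem of Croke \cite{Croke}, the conclusion also holds for metrics on $\R^d$ that are Euclidean outside a compact set. Our arguments are global, and we make no claim about incomplete manifolds.

\section{Negative type and the absence of cut points}\label{sec_cut}

A metric space $(E,d)$ is said to have \emph{negative type} $p$ if $\sum_{i,j}\lambda_i\lambda_jd(x_i,x_j)^p\le0$ for all finite families of points $x_i$ and of real numbers $\lambda_i$ with sum zero. By Schoenberg's theorem \cite{Schoenberg}, this holds if and only if there is a map $\Phi$ from $E$ to a real Hilbert space with
\begin{align*}
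    \norm{\Phi(x)-\Phi(y)}^2=d(x,y)^p,\qquad x,y\in E.
\end{align*}
If the fractional L\'evy field exists then $\Phi(x):=X_H(x)\in L^2(\mathbb P)$ is such a map for $p=2H$. Negative type $p$ is preserved under passing to subsets, under rescaling, and under pointwise limits of the distances.

Since we may decrease $H$, \emph{we fix $p=2H\in(1,2)$ for the rest of the paper}. The letter $C$ denotes constants that may change from line to line. We write $\bb_r(x)$ for open geodesic balls and $\bb_r:=\bb_r(O)$. The unit tangent bundle over a set $U$ is denoted by $SU$. The geodesic flow $(g^t)$ preserves the Liouville measure on $S\mcl$.

\begin{lem}\label{lem_ineq}
    Let $(E,d)$ have negative type $p$.
    \begin{enumerate}
        \item For all $x,x',y,y'\in E$,
        \begin{align*}
            \left|d(x,y)^p+d(x',y')^p-d(x,y')^p-d(x',y)^p\right|\le2\,d(x,x')^{H}d(y,y')^{H}.
        \end{align*}
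        \item There are $N\geq2$ and $\delta\in(0,1)$, depending only on $p$, such that among any $N$ points in a closed ball of radius $T$ there are two at distance at most $(2-2\delta)T$.
        \item Let $\gamma:\R\to E$ be an isometric embedding, let $y,z\in E$, and set $f(t):=d(z,\gamma(t))^p-d(y,\gamma(t))^p$. For every $\ell>0$ there is a constant $C_\ell$, depending only on $\ell$ and $p$, with
        \begin{align*}
            \int_\R|f(t+\ell)-2f(t)+f(t-\ell)|^2\dd t\le C_\ell\,d(y,z)^p.
        \end{align*}
    \end{enumerate}
\end{lem}
\begin{proof}
    (a) The left-hand side equals $2|\abrac{\Phi(x)-\Phi(x'),\Phi(y)-\Phi(y')}|$.

    (b) Let $x_1,\ldots,x_N$ be the points and $o$ the centre, and put $a_i:=\Phi(x_i)-\Phi(o)$. Then
    \begin{align*}
        \sum_{i,j}d(x_i,x_j)^p=2N\sum_i\norm{a_i}^2-2\Big\Vert\sum_ia_i\Big\Vert^2\le2N^2T^p.
    \end{align*}
    Thus $d(x_i,x_j)^p\le\frac{2N}{N-1}T^p$ for some $i\ne j$. Since $p>1$, we can choose $N$ and $\delta$ with $\frac{2N}{N-1}\le(2-2\delta)^p$.

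    (c) Set $Y(t):=\Phi(\gamma(t+\ell))-2\Phi(\gamma(t))+\Phi(\gamma(t-\ell))$ and $a:=2(\Phi(y)-\Phi(z))$. The second difference of $f$ equals $\abrac{a,Y(t)}$. Moreover, $\abrac{Y(s),Y(t)}=\rho(t-s)$, where $\rho$ is a fourth difference of $-|t|^p/2$. Hence $\rho(t)=O(|t|^{p-4})$ at infinity, and $\rho$ is integrable. Let $h$ be the function $\abrac{a,Y(.)}$ restricted to a bounded interval. Then
    \begin{align*}
        \norm{h}_{2}^2=\abrac{a,\int h(t)Y(t)\dd t}\le\norm{a}\,\norm{\rho}_1^{1/2}\,\norm{h}_2
    \end{align*}
    by Young's inequality. The claim follows with $C_\ell:=4\norm{\rho}_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cut}]
    \textit{Step 1:} We show that minimising geodesics are unique. Suppose that $\gamma_1\neq\gamma_2$ are minimising unit speed geodesics of length $\ell$ from $x$ to $y$. Put $x_\eps:=\gamma_1(\eps)$ and $y_\eps:=\gamma_2(\ell-\eps)$, and let $\sigma_\eps$ be a minimising geodesic from $x_\eps$ to $y_\eps$. Along a sequence $\eps\to0$, the $\sigma_\eps$ converge to a minimising geodesic $\sigma$ from $x$ to $y$. It differs from $\gamma_1$ or from $\gamma_2$. Exchanging the two ends if necessary, we may assume that $\sigma'(0)\ne\gamma_1'(0)$. Then there is $a>0$ with
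    \begin{align*}
        d(x,\sigma_\eps(\eps))=\eps\norm{\gamma_1'(0)+\sigma'(0)}+o(\eps)\le(2-a)\eps
    \end{align*}
    for small $\eps$. Since $d(\sigma_\eps(\eps),y)\le d(x_\eps,y_\eps)$, we obtain $d(x_\eps,y_\eps)\geq\ell-(2-a)\eps$. Also $d(x,y_\eps)=d(x_\eps,y)=\ell-\eps$. Lemma~\ref{lem_ineq} (a) now gives
    \begin{align*}
        2\eps^p\geq\ell^p+(\ell-(2-a)\eps)^p-2(\ell-\eps)^p=pa\ell^{p-1}\eps+O(\eps^2),
    \end{align*}
    which is impossible for $p>1$.

    \textit{Step 2:} For $x\in\mcl$ consider the closed set $V:=\{v\in T_x\mcl:d(x,\exp_xv)=\norm v\}$. By completeness and Step 1, $\exp_x:V\to\mcl$ is a continuous bijection. It is proper, hence a homeomorphism. By invariance of domain $V$ is open, so $V=T_x\mcl$. Thus all geodesics are minimising. Since no geodesic minimises beyond a conjugate point, there are no conjugate points, and $\exp_x$ is a diffeomorphism.
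\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (c)]
    A complete manifold with non-negative Ricci curvature that contains a geodesic minimising for all times is a Riemannian product $\R\times\mcl'$, cf.\ \cite{CG}. By Theorem~\ref{thm_cut} this applies to $\mcl$. The factor $\mcl'$ is a metric subspace of $\mcl$, so it again satisfies all assumptions, and we conclude by induction on $d$.
\end{proof}

\section{Fractional L\'evy fields on cones}\label{sec_cones}

Let $(Z,\angle)$ be a metric space of diameter at most $\pi$. The \emph{cone} over $Z$ consists of the points $r\xi$ with $r\geq0$ and $\xi\in Z$, where all points with $r=0$ are identified. Its metric is given by
\begin{align*}
    d(r\xi,s\eta)^2=r^2+s^2-2rs\cos\angle(\xi,\eta).
\end{align*}
By a \emph{geodesic} in $Z$ we mean an isometric embedding of an interval. The next lemma shows that averaging the field along the rays of the cone produces a differentiable field on $Z$.

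\begin{lem}\label{lem_cone}
    Suppose that the cone over $Z$ has negative type $p$. Then there are a map $\Psi$ from $Z$ to a Hilbert space and an even function $\kappa\in\mathcal C^2(\R)$ with
    \begin{align*}
        \abrac{\Psi(\xi),\Psi(\eta)}=\kappa(\angle(\xi,\eta)),\qquad\xi,\eta\in Z.
    \end{align*}
    The function $\kappa$ satisfies
    \begin{align*}
        \kappa'<0\text{ on }(0,\pi),\qquad\kappa'(0)=\kappa'(\pi)=0,\qquad\kappa''(0)=-1,\qquad c:=\kappa''(\pi)>0.
    \end{align*}
    For every geodesic $\sigma$ in $Z$ the curve $\Psi\circ\sigma$ is continuously differentiable. Its derivative, which we denote by $\dot\sigma$, has norm one and satisfies
    \begin{gather}
        \abrac{\dot\sigma(s),\dot\sigma(t)}=-\kappa''(t-s),\label{eq_velocities}\\
        \norm{\Psi(\sigma(t))-\Psi(\sigma(s))-(t-s)\dot\sigma(s)}\le|t-s|\,\omega(|t-s|),\label{eq_straight}
    \end{gather}
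    where $\omega$ is non-decreasing, depends only on $p$, and tends to zero at zero.
\end{lem}
\begin{proof}
    Let $\Phi$ vanish at the apex and put $\Psi(\xi):=\int_1^2\Phi(r\xi)\dd r$. With $q:=r^2+s^2-2rs\cos\theta$, the scalar products are given by
    \begin{align*}
        \kappa(\theta)=\frac12\int_1^2\!\!\int_1^2\left(r^p+s^p-q^H\right)\dd r\dd s.
    \end{align*}
    Differentiating under the integral gives
    \begin{align*}
        \kappa'(\theta)&=-H\sin\theta\iint rs\,q^{H-1}\dd r\dd s,\\
        \kappa''(\theta)&=\iint\left(-Hrs\cos\theta+2H(1-H)r^2s^2\,\frac{\sin^2\theta}{q}\right)q^{H-1}\dd r\dd s.
    \end{align*}
    We have $q\geq(r-s)^2$ and $q\geq\sin^2\theta$. So both integrands are bounded by $C|r-s|^{2H-2}$, which is integrable precisely because $H>1/2$. This justifies the differentiation and shows that $\kappa''$ is continuous. The signs can be read off, and multiplying $\Psi$ by a constant gives $\kappa''(0)=-1$.

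    Along a geodesic we have $\abrac{\Psi(\sigma(s)),\Psi(\sigma(t))}=\kappa(t-s)$. Hence the scalar product of a difference quotient at $s$ with a difference quotient at $t$ tends to $-\kappa''(t-s)$. Taking $s=t$ shows that the difference quotients form a Cauchy family. This gives differentiability and \eqref{eq_velocities}. Finally, $\norm{\dot\sigma(t)-\dot\sigma(s)}^2=2+2\kappa''(t-s)$, so that \eqref{eq_straight} holds with $\omega(r):=\sup_{|t|\le r}(2+2\kappa''(t))^{1/2}$.
\end{proof}

\begin{cor}\label{cor_long}
    If the cone over $Z$ has negative type $p$, then there is no curve $\sigma:[0,L]\to Z$ with $L>\pi$ and $\angle(\sigma(s),\sigma(t))=\min\{|t-s|,\pi\}$ for all $s,t$.
\end{cor}
\begin{proof}
    Such a curve is locally a geodesic, so $t\mapsto\abrac{\dot\sigma(0),\dot\sigma(t)}$ is continuous. By \eqref{eq_velocities} its value at $t=\pi$ is $-c\neq0$. But it vanishes for $t>\pi$, because $\abrac{\Psi(\sigma(s)),\Psi(\sigma(t))}$ is constant on the set $\{t-s>\pi\}$.
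\end{proof}

\section{Surfaces}\label{sec_surfaces}

In this section $\mcl$ is a complete surface of negative type $p$. By Theorem~\ref{thm_cut} it is a plane in which two distinct geodesics meet at most once. We show that suitable rescalings of $\mcl$ converge to a flat cone, whose total angle exceeds $2\pi$ unless $\mcl$ is flat. Corollary~\ref{cor_long} then proves Theorem~\ref{thm_main} (a).

\subsection{Area growth}

\begin{lem}\label{lem_area}
    We have $\vol(\bb_R)\le CR^2$ for all $R>0$.
\end{lem}
\begin{proof}
    Let $N$ and $\delta$ be as in Lemma~\ref{lem_ineq} (b) and let $T>0$. On the circle $\partial\bb_T$, choose a maximal family $x_1,\ldots,x_k$ of points with mutual distances greater than $(2-2\delta)T$. Then $k<N$, and the circle is covered by the closed sets
    \begin{align*}
        F_i:=\{y\in\partial\bb_T:d(x_i,y)\le(2-2\delta)T\}.
    \end{align*}
    The point opposite to $x_i$ has distance $2T$ from $x_i$, so it is not in $F_i$. On each of the two half circles from $x_i$ to this point, take the last point $y$ belonging to $F_i$. The resulting $2k$ arcs from $x_i$ to $y$ cover the circle.

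    Consider one such arc with $y\ne x_i$. Every point of the geodesic segment from $x_i$ to $y$ is within $(1-\delta)T$ of an endpoint, so its distance from $O$ lies in $[\delta T,2T]$. The segment meets every geodesic through $O$ at most once. In polar coordinates it is therefore a graph over the arc. Hence the geodesic triangle $\Omega$ with vertices $O,x_i,y$ contains the sector of $\bb_{\delta T}$ over the arc, and it has diameter and perimeter at most $4T$. Santal\'o's formula (cf.\ \cite{Chavel}) states that
    \begin{align*}
        2\pi\vol(\Omega)=\int_{\partial\Omega}\int_{-\pi/2}^{\pi/2}\ell(s,\theta)\cos\theta\dd\theta\dd s,
    \end{align*}
    where $\ell(s,\theta)$ is the exit time of the geodesic entering at $s$ with angle $\theta$ to the normal. All geodesics are minimising, so $\ell\le4T$ and $\vol(\Omega)\le6T^2$. Thus $\vol(\bb_{\delta T})\le12NT^2$.
\end{proof}

Let $D_r:=\{z\in\C:|z|<r\}$. Integrals over subsets of $\C$ without an indicated measure refer to Lebesgue measure.

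\begin{lem}\label{lem_conformal}
    The surface $\mcl$ is isometric to $\C$ with a metric $e^{w}|\textup{d}z|$, where $w$ is smooth and $w^+:=\max\{w,0\}$ satisfies
    \begin{align}\label{eq_wplus}
        \frac1{\pi r^2}\int_{D_r}w^+\le C\log r,\qquad r\geq2.
    \end{align}
\end{lem}
\begin{proof}
    For $R\geq2$ let $\chi$ be the function $1-\log d(O,.)/\log R$, truncated to take values in $[0,1]$. It equals one on $\bb_1$ and zero outside $\bb_R$. By Lemma~\ref{lem_area}, its Dirichlet energy $\mathcal E$ is at most $C/\log R$. The Dirichlet energy is conformally invariant. On the unit disc it is bounded away from zero for compactly supported functions that equal one on a fixed open set. By the uniformisation theorem, $\mcl$ is thus conformal to $\C$. We choose the coordinate so that $O=0$ and $D_1\subseteq\bb_1$.

    Suppose that $r\geq2$ and $D_r\not\subseteq\bb_R$. The complement of $\bb_R$ is connected and unbounded, so $\chi$ has a zero on each circle $|z|=s$ with $r\le s\le2r$. On one of these circles we have $\int_0^{2\pi}|\partial_\theta\chi|^2\dd\theta\le\mathcal E/\log2$, and hence $\chi\le C\sqrt{\mathcal E}$. By the Cauchy--Schwarz inequality along rays, the mean of $\chi$ on this circle is at least $1-\sqrt{\mathcal E\log s}$. It follows that $1\le C\mathcal E\log r$, that is, $\log R\le C\log r$.

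    Consequently $D_r\subseteq\bb_{r^C}$ for $r\geq2$, and Lemma~\ref{lem_area} gives $\int_{D_r}e^{2w}\le r^{C}$ with a larger constant. Since $e^{2w^+}\le1+e^{2w}$, Jensen's inequality yields \eqref{eq_wplus}.
\end{proof}

\subsection{The curvature as a measure plus a divergence}

Let $K$ be the Gaussian curvature. We use the following construction of Hopf \cite{Hopf}, see also \cite{BE}.

\begin{lem}[Hopf]\label{lem_hopf}
    On a complete surface without conjugate points there is a Borel function $u:S\mcl\to\R$ that is continuously differentiable along every orbit of the geodesic flow and satisfies $u'+u^2+K=0$ there.
\end{lem}

The function $u$ is locally bounded. Indeed, if $|K|\le k^2$ on the orbit of $v$ between the times $-1$ and $1$, then Riccati comparison gives $|u(v)|\le k\coth k$. Let $\textup{d}v$ be the uniform probability measure on the unit circle $S_x\mcl$, and define a measure and a vector field by
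\begin{align*}
    \mu(\textup{d}x):=\left(\int_{S_x\mcl}u(v)^2\dd v\right)\vol(\textup{d}x),\qquad
    W(x):=e^{2w(x)}\int_{S_x\mcl}u(v)\,v\dd v.
\end{align*}
We regard $W$ as a vector field on $\C$. Its Euclidean norm satisfies
\begin{align}\label{eq_W}
    \int_U|W|^2\le\mu(U)\qquad\text{for all Borel sets }U.
\end{align}
Let $\chi$ be a smooth function on $\mcl$ with compact support. The derivative of $\chi u$ along the geodesic flow is $u\,\textup{d}\chi(v)-\chi(u^2+K)$, and it has integral zero with respect to the Liouville measure. Since $K=-e^{-2w}\Delta w$, this means that
\begin{align}\label{eq_hopf}
    \int\chi\dd\mu=\int\chi\,\Delta w+\int\nabla\chi\cdot W,\qquad\text{that is,}\qquad\Delta w=\mu+\dv W.
\end{align}

\begin{lem}\label{lem_finite}
    The number $\alpha:=\mu(\C)/(2\pi)$ is finite.
\end{lem}
\begin{proof}
    Put $m(t):=\mu(D_{e^t})$ and $\Lambda(t):=\int_{-\infty}^tm(s)\dd s$. Let $\overline w(t)$ be the mean of $w$ on the circle $|z|=e^t$. As $W$ and the density of $\mu$ are locally bounded, \eqref{eq_hopf} extends by approximation to $\chi(z):=\log^+(e^t/|z|)$. For this function we have $\int\chi\dd\mu=\Lambda(t)$ and $\int\chi\Delta w=2\pi(\overline w(t)-w(0))$. Applying the Cauchy--Schwarz inequality on $D_{e^t}\setminus D_1$ together with \eqref{eq_W}, we obtain
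    \begin{align*}
        \Lambda(t)\le2\pi\overline w(t)+C+\sqrt{2\pi t\,\Lambda'(t)},\qquad t\geq1.
    \end{align*}
    By \eqref{eq_wplus} and Markov's inequality, there is a set $J$ containing at least half of every interval $[k,k+1]$, $k=1,2,\ldots$, on which $\overline w(t)\le Ct$.

    Suppose that $\alpha=\infty$. Then $\Lambda(t)/t\to\infty$, so all large $t\in J$ satisfy $\Lambda(t)\le2\sqrt{2\pi t\Lambda'(t)}$. Equivalently, $\Lambda'(t)/\Lambda(t)^2\geq1/(8\pi t)$. The right-hand side is not integrable over $J$. The left-hand side is integrable at infinity, being the non-negative derivative of $-1/\Lambda$. This is a contradiction.
\end{proof}

\subsection{The cone at infinity}

The proof of the next lemma can be found in the appendix.

\begin{lem}\label{lem_convergence}
    Let $\alpha\geq0$ and let $w_R$ be smooth functions on $\C$. Suppose that, as $R\to\infty$, we have $w_R-\alpha\log|z|\to0$ in $W^{1,3/2}_{\mathrm{loc}}$ and that $e^{w_R}$ is bounded in $L^4_{\mathrm{loc}}$. Then the distance functions of $e^{w_R}|\textup{d}z|$ converge pointwise to that of $|z|^\alpha|\textup{d}z|$.
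\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_main} (a)]
    \textit{Step 1:} We decompose $w$. By \eqref{eq_W} and Lemma~\ref{lem_finite} we have $W\in L^2(\C)$. Its orthogonal projection onto the gradient fields gives a function $\phi$ with $\nabla\phi\in L^2(\C)$ and $\Delta\phi=\dv W$. Further, the function
    \begin{align*}
        \psi(z):=\frac1{2\pi}\int\log\frac{|z-\zeta|}{1+|\zeta|}\,\mu(\textup{d}\zeta)
    \end{align*}
    is subharmonic with $\Delta\psi=\mu$ and $\nabla\psi=\frac1{2\pi}k*\mu$, where $k(z):=z/|z|^2$. By \eqref{eq_hopf}, $h:=w-\phi-\psi$ is harmonic.

    The mean of $|\nabla\phi|+|\nabla\psi|$ over $D_r$ is at most $C/r$. The Poincar\'e inequality, summed over dyadic radii, shows that the mean of $|\phi|+|\psi|$ over $D_r$ is at most $C\log r$ for $r\geq2$. By \eqref{eq_wplus} the same bound holds for the mean of $h^+$. By the mean value property it then holds for the mean of $|h|$. The interior gradient estimate for harmonic functions shows that $h$ is constant.

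    \textit{Step 2:} We rescale. Let $w_R(z):=w(Rz)-c_R$, with $c_R$ chosen so that $w_R-\alpha\log|z|$ has mean zero on $D_1$. Let $\phi_R$ and $\psi_R$ be the functions $\phi(R\,.)$ and $\psi(R\,.)$ minus their means on $D_1$. Then $w_R-\phi_R-\psi_R$ is a constant not depending on $R$.

    The norm of $\nabla\phi_R$ in $L^2(\C)$ does not depend on $R$, while its norm in $L^2(\C\setminus D_\eps)$ tends to zero for every $\eps>0$. By H\"older's inequality, $\nabla\phi_R\to0$ in $L^{3/2}_{\mathrm{loc}}$. For every $\rho>0$, dominated convergence gives
    \begin{align*}
        \norm{\nabla\psi_R-\alpha k}_{L^{3/2}(D_\rho)}\le\frac1{2\pi}\int\norm{k(\,.-\zeta/R)-k}_{L^{3/2}(D_\rho)}\mu(\textup{d}\zeta)\longrightarrow0.
    \end{align*}
    Hence $w_R-\alpha\log|z|\to0$ in $W^{1,3/2}_{\mathrm{loc}}$. The $\psi_R$ are subharmonic and bounded in $L^1_{\mathrm{loc}}$, so they are locally uniformly bounded from above. The $\phi_R$ are bounded in $W^{1,2}_{\mathrm{loc}}$, so $e^{\phi_R}$ is bounded in $L^4_{\mathrm{loc}}$ by Trudinger's inequality. Thus Lemma~\ref{lem_convergence} applies.

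    \textit{Step 3:} Each metric $e^{w_R}|\textup{d}z|$ is isometric to a rescaling of $\mcl$. Therefore the limit $|z|^\alpha|\textup{d}z|$ has negative type $p$. This limit is the cone over a circle of length $2\pi(1+\alpha)$, whose distance is truncated at $\pi$. If $\alpha>0$, a half circle contradicts Corollary~\ref{cor_long}. So $\mu=0$, and then $W=0$ by \eqref{eq_W} and $K=0$ by \eqref{eq_hopf}. A complete, simply connected, flat surface is the Euclidean plane.
\end{proof}

\section{Manifolds of non-positive curvature}\label{sec_hadamard}

In this section $\mcl$ is complete, has non-positive sectional curvature and is of negative type $p$. By Theorem~\ref{thm_cut} it is simply connected. The case $d=1$ is covered by Theorem~\ref{thm_cut} and the case $d=2$ by Section~\ref{sec_surfaces}, so we assume $d\geq3$. We will show that every point at infinity has exactly one antipode, which forces flatness.

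\subsection{Brief background on the boundary at infinity}

Let $Z$ be the set of geodesic rays in $\mcl$, where rays at bounded distance from each other are identified. For each $x\in\mcl$, taking initial directions identifies $Z$ with the unit sphere $S_x\mcl$. The resulting topology does not depend on $x$ and is called the \emph{visual topology}. Let $\angle_x$ be the angle in $S_x\mcl$, and equip $Z$ with the metric $\angle:=\sup_x\angle_x$. The associated length metric is the Tits metric $d_T$. We collect the required facts from \cite[Ch.\ II.9]{BH}.

\begin{lem}\label{lem_tits}
    \begin{enumerate}
        \item $(Z,\angle)$ is a complete $\mathrm{CAT}(1)$ space and $\angle=\min\{d_T,\pi\}$. Points at finite Tits distance are joined by a geodesic of $d_T$.
        \item The function $\angle$ is lower semicontinuous in the visual topology, and the identity $\iota$ from $(Z,\angle)$ to the visual sphere is continuous.
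        \item Let $\gamma_\xi$ be the ray from $O$ to $\xi$. As $T\to\infty$, the ratio $d(\gamma_\xi(rT),\gamma_\eta(sT))/T$ converges to the distance of $r\xi$ and $s\eta$ in the cone over $(Z,\angle)$.
        \item As $t\to\infty$, the angle $\angle_{\gamma_\xi(t)}(\xi,\eta)$ increases to $\angle(\xi,\eta)$.
    \end{enumerate}
\end{lem}

Of the $\mathrm{CAT}(1)$ property we use the following consequences \cite[Prop.\ II.1.4]{BH}. Points at distance less than $\pi$ are joined by a unique geodesic, which depends continuously on them. Balls of radius less than $\pi/2$ are convex. Local geodesics of length at most $\pi$ are geodesics.

By Lemma~\ref{lem_tits} (c), the cone over $(Z,\angle)$ has negative type $p$. From now on $\Psi$, $\kappa$, $c$ and $\omega$ are those of Lemma~\ref{lem_cone}.

\subsection{The boundary is a differentiable sphere}

\begin{lem}\label{lem_geodesic}
    Any two points of $(Z,\angle)$ are joined by a geodesic.
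\end{lem}
\begin{proof}
    Apply Lemma~\ref{lem_ineq} (b) to the cone. It gives $\beta<\pi$ such that among any $N$ points of $Z$ two have distance at most $\beta$. Hence finitely many closed balls of radius $\beta$ cover $Z$. They are closed in the visual topology by Lemma~\ref{lem_tits} (b), and each has finite Tits diameter. Since the visual sphere is connected, $d_T$ is finite everywhere. So any two points are joined by a geodesic of $d_T$. Its length is at most $\pi$ by Corollary~\ref{cor_long}, and so it is a geodesic of $\angle$.
\end{proof}

\begin{lem}\label{lem_compact}
    $(Z,\angle)$ is compact. Consequently $\iota$ is a homeomorphism.
\end{lem}
\begin{proof}
    It suffices to show that, for all small $r$, every ball of radius $r$ is covered by finitely many balls of radius $r/2$. Indeed, $Z$ is geodesic, so one can then cover balls of radius $r+jr/2$ by finitely many balls of radius $r/2$, by induction on $j$. Thus $Z$ is totally bounded, and it is complete.

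    Suppose to the contrary that, for arbitrarily small $r$, some ball of radius $r$ contains an infinite $r/2$-separated set. By \eqref{eq_straight}, the images of these points under $\Psi$ have mutual distances in $[r/3,2r]$ if $r$ is small. By Ramsey's theorem we can select $d+2$ of the points, say $\xi_0,\ldots,\xi_{d+1}$, whose images $y_i$ have mutual distances as close to a common value as we wish. For $\sum_i\lambda_i=0$ we can therefore achieve that
    \begin{align}\label{eq_simplex}
        \Big\Vert\sum_i\lambda_iy_i\Big\Vert^2=-\frac12\sum_{i,j}\lambda_i\lambda_j\norm{y_i-y_j}^2\geq\frac{r^2}{25}\sum_i\lambda_i^2.
    \end{align}
    Let $\mathcal S$ be the standard simplex with vertices $e_0,\ldots,e_{d+1}$. Define $f:\mathcal S\to Z$ inductively, starting from $f(e_0):=\xi_0$. For $\lambda$ in the face spanned by $e_0,\ldots,e_{j-1}$, let $f((1-t)\lambda+te_j)$ be the point at fraction $t$ of the geodesic from $f(\lambda)$ to $\xi_j$. Then $f$ is continuous and takes values in the given ball. Applying \eqref{eq_straight} at each step gives
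    \begin{align*}
        \Big\Vert\Psi(f(\lambda))-\sum_i\lambda_iy_i\Big\Vert\le Cr\,\omega(2r),\qquad\lambda\in\mathcal S,
    \end{align*}
    with $C$ depending only on $d$. By \eqref{eq_simplex}, $f(\lambda)=f(\lambda')$ implies $|\lambda-\lambda'|\le C\omega(2r)$.

    On the other hand, $\iota\circ f$ maps the $d$-dimensional sphere $\partial\mathcal S$ continuously into $S_O\mcl\subseteq\R^d$. By the Borsuk--Ulam theorem, it identifies two points lying on opposite rays from the barycentre of $\mathcal S$. Their distance is bounded from below in terms of $d$ alone. For small $r$ this is a contradiction.
\end{proof}

In particular, $Z$ is a topological manifold. In a complete $\mathrm{CAT}(1)$ space that is a topological manifold, every non-constant geodesic extends to a local geodesic defined on $\R$, cf.\ \cite[Lem.\ II.5.8, Prop.\ II.5.12]{BH}. For $\xi\in Z$ we define
\begin{align*}
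    \Sigma_\xi:=\{\dot\sigma(0):\sigma\text{ a geodesic with }\sigma(0)=\xi\},\qquad T_\xi:=\{te:t\geq0,\ e\in\Sigma_\xi\}.
\end{align*}
By the extension property, the geodesics may be taken of length $\pi$, and $\Sigma_\xi=-\Sigma_\xi$.

\begin{lem}\label{lem_tangent}
    \begin{enumerate}
        \item $T_\xi$ is a linear space of dimension $d-1$, and the orthogonal projection $P_\xi$ onto it depends continuously on $\xi$ in operator norm.
        \item Fix $\xi$ and put $F:=P_\xi\circ\Psi:Z\to T_\xi$. Then $F(\xi)=0$, and
        \begin{align}\label{eq_F}
            F(\zeta)=|\kappa'(\angle(\xi,\zeta))|\,\dot\sigma(0)
        \end{align}
        for every $\zeta\neq\xi$ and every geodesic $\sigma$ from $\xi$ to $\zeta$. Moreover, $F$ is a homeomorphism from a neighbourhood of $\xi$ onto a neighbourhood of $0$.
    \end{enumerate}
\end{lem}
\begin{proof}
    By \eqref{eq_straight}, uniform convergence of geodesics implies convergence of their velocities. Together with the Arzel\`a--Ascoli theorem, this shows that the set of pairs $(\xi,e)$ with $e\in\Sigma_\xi$ is compact. If $\xi_j\to\xi=\sigma(0)$, then the geodesics from $\xi_j$ to $\sigma(1)$ converge to $\sigma|_{[0,1]}$. Hence $\Sigma_\xi$ is compact and depends continuously on $\xi$ in the Hausdorff distance.

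    Let $\sigma_1,\sigma_2$ start at $\xi$ and let $a_1,a_2\geq0$. For small $t$, let $\zeta_t$ be the midpoint of $\sigma_1(a_1t)$ and $\sigma_2(a_2t)$. By \eqref{eq_straight},
    \begin{align*}
        \frac{\Psi(\zeta_t)-\Psi(\xi)}{t}\longrightarrow\frac{a_1\dot\sigma_1(0)+a_2\dot\sigma_2(0)}2\qquad\text{as }t\to0.
    \end{align*}
    Applying \eqref{eq_straight} to the geodesic from $\xi$ to $\zeta_t$, we see that the distance of the left-hand side from the closed set $T_\xi$ tends to zero. Thus $T_\xi$ is a linear space. Its unit sphere $\Sigma_\xi$ is compact, so it has finite dimension, and $P_\xi$ is continuous in $\xi$.

    For any geodesic $\tau$ starting at $\xi$, the number $\abrac{\dot\tau(0),\Psi(\zeta)}$ is the derivative of $t\mapsto\kappa(\angle(\tau(t),\zeta))$ at zero. It is therefore at most $|\kappa'(\angle(\xi,\zeta))|$ in modulus, and it equals $|\kappa'(\angle(\xi,\zeta))|$ if $\tau$ leads to $\zeta$. This proves $F(\xi)=0$ and \eqref{eq_F}.

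    If $\zeta\ne\zeta'$ are close to $\xi$, then by \eqref{eq_straight} the direction of $\Psi(\zeta')-\Psi(\zeta)$ is close to $\Sigma_\zeta$, and hence close to $\Sigma_\xi$. So $F$ is injective on a small closed ball around $\xi$. By \eqref{eq_F}, the image of this ball contains a neighbourhood of $0$. By compactness, $F$ is a homeomorphism onto the image. Invariance of dimension gives $\dim T_\xi=d-1$.
\end{proof}

\subsection{Uniqueness of antipodes}

Fix $\xi\in Z$ and let $F$ be as in Lemma~\ref{lem_tangent}. Consider the compact set
\begin{align*}
    A:=\{\eta\in Z:\angle(\xi,\eta)=\pi\}.
\end{align*}
It is non-empty, since it contains the point opposite to $\xi$ in $S_O\mcl$. By \eqref{eq_F}, the zero set of $F$ is $\{\xi\}\cup A$. For $\zeta\in Z$ define a symmetric operator on $T_\xi$ by
\begin{align*}
    Q(\zeta):=c^{-2}P_\xi P_\zeta|_{T_\xi}.
\end{align*}

\begin{lem}\label{lem_projection}
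    For every $\eta\in A$, the operator $Q(\eta)$ is the orthogonal projection onto $P_\xi T_\eta$.
\end{lem}
\begin{proof}
    Let $B:=P_\xi|_{T_\eta}$, so that $B^*=P_\eta|_{T_\xi}$ and $Q(\eta)=c^{-2}BB^*$. For a geodesic $\tau$ starting at $\eta$ with velocity $u$ we have $F(\tau(t))=tBu+o(t)$. Since $\angle(\xi,\tau(t))\geq\pi-t$ and $|\kappa'(\pi-s)|=cs+o(s)$, formula \eqref{eq_F} gives $\norm{B}\le c$.

    Suppose that $Bu\ne0$ and set $e:=Bu/\norm{Bu}$. By \eqref{eq_F}, the initial velocities of the geodesics from $\xi$ to $\tau(t)$ tend to $e$ as $t\to0$. A subsequential limit of these geodesics is a geodesic $\sigma$ from $\xi$ to $\eta$ with $\dot\sigma(0)=e$. Now $\dot\sigma(\pi)$ is a unit vector in $T_\eta$, and $\abrac{e,\dot\sigma(\pi)}=-c$ by \eqref{eq_velocities}. Hence $\norm{B^*e}=c$ for every unit vector $e$ in the range of $B$. Since $B^*$ vanishes on the orthogonal complement of this range, the claim follows.
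\end{proof}

\begin{lem}\label{lem_antipode}
    The set $A$ consists of a single point.
\end{lem}
\begin{proof}
    \textit{Step 1:} We enclose $A$ in a topological ball. For $0<\eps<\pi/2$ let $U_\eps:=\{\zeta:\angle(\xi,\zeta)\geq\pi-\eps\}$. These compact sets decrease to $A$ as $\eps\searrow0$. For $x=\gamma_\xi(t)$, the set
    \begin{align*}
        D:=\{\zeta:\angle_x(\xi,\zeta)\geq\pi-\eps\}
    \end{align*}
    is a closed spherical cap in $S_x\mcl$ and is contained in $U_\eps$. By Lemma~\ref{lem_tits} (d) and Dini's theorem, we can choose $t$ so large that $A$ lies in the interior of $D$. In particular, $A$ has arbitrarily small connected neighbourhoods, so it is connected.

    In the complementary closed cap, $\xi$ is the only zero of $F$, and $F$ is a local homeomorphism at $\xi$. Therefore the map
    \begin{align}\label{eq_degree}
        F:\partial D\to T_\xi\setminus\{0\}\qquad\text{has degree }\pm1.
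    \end{align}

    \textit{Step 2:} We show that $P_\xi T_\eta=T_\xi$ for all $\eta\in A$. By Lemma~\ref{lem_projection} and the continuity of $Q$, we can fix $\eps$ so that $1/2$ is not an eigenvalue of $Q(\zeta)$ for any $\zeta\in U_\eps$. We also arrange that $(\kappa'')^2>c^2/2$ on $[\pi-\eps,\pi]$. For $\zeta\in D$, let $\Pi(\zeta)$ be the spectral projection of $Q(\zeta)$ belonging to the eigenvalues greater than $1/2$. It is continuous in $\zeta$, and so it has constant rank $k$ on $D$.

    Let $\zeta\in\partial D$ and $\theta:=\angle(\xi,\zeta)$, so that $\theta<\pi$. Let $\sigma$ be the geodesic from $\xi$ to $\zeta$ and put $e:=\dot\sigma(0)$. By \eqref{eq_velocities},
    \begin{align*}
        \abrac{Q(\zeta)e,e}=c^{-2}\norm{P_\zeta e}^2\geq c^{-2}\abrac{e,\dot\sigma(\theta)}^2=c^{-2}\kappa''(\theta)^2>\frac12.
    \end{align*}
    Hence $\Pi(\zeta)F(\zeta)\neq0$. On $\partial D$, linear interpolation is thus a homotopy from $F$ to $\Pi F$ through maps without zeros.

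    The ranges of $\Pi$ form a vector bundle over the ball $D$, which is trivial. So there are isomorphisms $L(\zeta)$ from $\R^k$ onto the range of $\Pi(\zeta)$, depending continuously on $\zeta\in D$. On $\partial D$ write $\Pi(\zeta)F(\zeta)=L(\zeta)s(\zeta)$, where $s$ has no zeros. Contracting $D$ to a point $\zeta_0$ deforms this map, without zeros, into $\zeta\mapsto L(\zeta_0)s(\zeta)$. The latter takes values in a subspace of dimension $k$. If $k<d-1$, it has degree zero, contradicting \eqref{eq_degree}. Hence $k=d-1$, and Lemma~\ref{lem_projection} gives the claim.

    \textit{Step 3:} By Step 2, $P_\xi$ is injective on $T_\eta$ for each $\eta\in A$. Suppose that points $\eta_j\in A\setminus\{\eta\}$ converge to $\eta$. By \eqref{eq_straight}, the directions of $\Psi(\eta_j)-\Psi(\eta)$ have a limit point $u\in\Sigma_\eta$. Since $F$ vanishes on $A$, we get $P_\xi u=0$, which is impossible. So $A$ is discrete. Being connected, it is a single point.
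\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (b)]
    Let $v,v'$ be orthonormal vectors at $x\in\mcl$. Let $\gamma$ be the complete geodesic with initial velocity $v$, and let $\xi$ be its forward endpoint. Let $\tilde\gamma$ be the complete geodesic through $\exp_x(v')$ with forward endpoint $\xi$. The backward endpoints of $\gamma$ and $\tilde\gamma$ both have distance $\pi$ from $\xi$. They coincide by Lemma~\ref{lem_antipode}, so the two geodesics stay at bounded distance. By the flat strip theorem \cite[Thm.\ II.2.13]{BH}, their convex hull is isometric to a Euclidean strip. This strip contains $\gamma$ and the segment from $x$ to $\exp_x(v')$. Hence the sectional curvature of the plane spanned by $v$ and $v'$ vanishes. Thus $\mcl$ is flat, and it is complete and simply connected.
\end{proof}

\section{Homogeneous manifolds}\label{sec_homogeneous}

In this section $\mcl$ is a homogeneous manifold of negative type $p$ and of dimension at least one. It is contractible by Theorem~\ref{thm_cut}. We first show that $\mcl$ has polynomial volume growth, and then that it splits off a line.

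\subsection{Polynomial volume growth}

\begin{lem}\label{lem_solvable}
    A closed, connected, solvable group $G$ of isometries acts transitively on $\mcl$.
\end{lem}
\begin{proof}
    Let $I$ be the identity component of the isometry group. It acts transitively, and the stabiliser $I_O$ is compact. For $t>0$, the continuous function $\varphi_t(g):=\exp(-t\,d(O,gO)^p)$ on $I$ is positive definite by Schoenberg's theorem. It is square integrable, because $p>1$ and the volume of balls grows at most exponentially. By Godement's theorem \cite[Thm.\ 13.8.6]{Dixmier}, it is a matrix coefficient of the regular representation. As $t\to0$ we have $\varphi_t\to1$ locally uniformly. Hence $I$ is amenable, by the Hulanicki--Reiter criterion \cite[Thm.\ G.3.2]{BHV}.

    A connected amenable Lie group is the product of its radical $G$ and a compact Levi subgroup, cf.\ \cite[Ch.\ 3]{Paterson}. Since $I/I_O$ is contractible, $I_O$ is a maximal compact subgroup, and so it contains a conjugate of this Levi subgroup. Thus $I=GI_O$, which means that $G$ acts transitively.
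\end{proof}

\begin{lem}\label{lem_polynomial}
    The volume of $\bb_T$ is bounded by a polynomial in $T$.
\end{lem}
\begin{proof}
    Let $\mathfrak g$ be the Lie algebra of $G$. By the theorem of Guivarc'h and Jenkins \cite{Guivarch, Jenkins}, a connected Lie group has polynomial growth if all eigenvalues of all operators $\ad X$ are purely imaginary. In that case $\mcl$ has polynomial growth as well. We assume that some eigenvalue has non-zero real part and derive a contradiction to Lemma~\ref{lem_ineq} (b).

    \textit{Step 1:} We construct an affine action on $\C$. The ideal $\mathfrak n:=[\mathfrak g,\mathfrak g]$ is nilpotent. Each non-zero weight of the adjoint representation occurs on $\mathfrak n$, and is a sum of weights occurring on $\mathfrak n/[\mathfrak n,\mathfrak n]$. So one of the latter, say $\chi:\mathfrak g\to\C$, satisfies $\re\chi(X_0)\neq0$ for some $X_0$. We have $\chi=0$ on $\mathfrak n$. As $\mathfrak g$ acts on $\mathfrak n/[\mathfrak n,\mathfrak n]$ by commuting operators, there is a non-zero real-linear map $\beta:\mathfrak n\to\C$ with
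    \begin{align*}
        \beta([X,Y])=\chi(X)\beta(Y),\qquad X\in\mathfrak g,\ Y\in\mathfrak n.
    \end{align*}
    Extend it to $\mathfrak g$ by $\beta(X):=\beta([X_0,X])/\chi(X_0)$. The Jacobi identity gives $\beta([X,Y])=\chi(X)\beta(Y)-\chi(Y)\beta(X)$ for all $X,Y\in\mathfrak g$. Hence
    \begin{align*}
        X\mapsto\begin{pmatrix}\chi(X)&\beta(X)\\0&0\end{pmatrix}
    \end{align*}
    is a homomorphism of real Lie algebras. It integrates to an action $z\mapsto a(g)z+b(g)$ of the universal cover $\tilde G$ on $\C$.

    \textit{Step 2:} We transfer this action to $\mcl$. The stabiliser of $O$ in $\tilde G$ is connected, since $\mcl$ is simply connected. Its Lie algebra $\mathfrak k$ is that of a compact subgroup of $G$. For $X\in\mathfrak k$, the operator $\ad X$ is therefore semisimple with imaginary eigenvalues, and in particular $\re\chi(X)=0$. If even $\chi(X)=0$, then $\ad X$ induces on the image of the above homomorphism a semisimple map whose square vanishes. This map is zero, and evaluating it at the image of $X_0$ gives $\beta(X)=0$. Thus $\beta$ is a constant multiple of $\chi$ on $\mathfrak k$, and the stabiliser acts on $\C$ by rotations about a common point. We take this point as the origin.

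    Now $h(gO):=\log|a(g)|$ and $\zeta(gO):=b(g)$ are well-defined smooth functions on $\mcl$. They satisfy $h(gx)=h(x)+\log|a(g)|$ and $\zeta(gx)=a(g)\zeta(x)+b(g)$. By transitivity, $\norm{\nabla h}$ equals a constant $\lambda>0$, and $\norm{\textup{d}\zeta}\le Ce^h$.

    \textit{Step 3:} Following the gradient of $h$ from $O$ for length $T$, we find $g\in\tilde G$ with $d(O,gO)\le T$ and $|a(g)|=e^{\lambda T}$. Choose $Y\in\mathfrak n$ with $\beta(Y)\ne0$, and put
    \begin{align*}
        n_j:=\exp(jY),\qquad x_j:=gn_jg^{-1}O,\qquad j=1,\ldots,N.
    \end{align*}
    With constants not depending on $T$, we have
    \begin{align*}
        d(x_j,gO)\le d(g^{-1}O,O)+d(n_jO,O)\le T+C.
    \end{align*}
    The element $gn_jg^{-1}$ acts on $\C$ as the translation by $ja(g)\beta(Y)$. So $h(x_j)=0$, and $|\zeta(x_i)-\zeta(x_j)|\geq|\beta(Y)|e^{\lambda T}$ for $i\ne j$. Let $L:=d(x_i,x_j)$. At time $t$ on the geodesic from $x_i$ to $x_j$ we have $h\le\lambda\min\{t,L-t\}$, whence $|\zeta(x_i)-\zeta(x_j)|\le Ce^{\lambda L/2}$. Therefore $L\geq2T-C$ for all $i\neq j$. For large $T$ this contradicts Lemma~\ref{lem_ineq} (b).
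\end{proof}

\subsection{Splitting off a line}

\begin{lem}\label{lem_affine}
    There is a non-constant continuous function on $\mcl$ that is affine along every geodesic.
\end{lem}
\begin{proof}
    By Lemma~\ref{lem_polynomial} there is a sequence $T\to\infty$ along which $\vol(\bb_{2T})\le C\vol(\bb_{T/2})$. For such $T$ choose $z$ with $d(O,z)=3T$, and put
    \begin{align*}
        f_T(x):=T^{1-p}\left(d(z,x)^p-d(O,x)^p\right).
    \end{align*}
    The gradient of $f_T$ is bounded on $\bb_T$, uniformly in $T$. Let $x\in\bb_{T/2}$, and let $x'$ be obtained by prolonging the geodesic from $z$ to $x$ by unit length. For $T\geq2$ we then have
    \begin{align}\label{eq_nonconstant}
        f_T(x')-f_T(x)\geq p\,(2^{p-1}-1)>0.
    \end{align}
    For $v\in S\mcl$ with geodesic $\gamma_v$, and for $\ell>0$, set
    \begin{align*}
        q_{T,\ell}(v):=\left|f_T(\gamma_v(\ell))-2f_T(\gamma_v(0))+f_T(\gamma_v(-\ell))\right|^2.
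    \end{align*}
    By Theorem~\ref{thm_cut} and Lemma~\ref{lem_ineq} (c), we have $\int_\R q_{T,\ell}(g^tv)\dd t\le C_\ell T^{2-p}$ for all $v$, after enlarging $C_\ell$. The invariance of the Liouville measure gives
    \begin{align*}
        \int_{S\bb_T}q_{T,\ell}\le\frac1T\int_{S\bb_{2T}}\int_0^Tq_{T,\ell}(g^tv)\dd t\dd v\le C\,C_\ell\,T^{1-p}\vol(\bb_{T/2}).
    \end{align*}
    For fixed $r$ and $\ell$, Fubini's theorem now shows that the mean over $x\in\bb_{T/2}$ of $\int_{S\bb_r(x)}q_{T,\ell}$ is $O(T^{1-p})$, which tends to zero. By a diagonal argument, we can pass to a subsequence and choose $x_T\in\bb_{T/2}$ so that
    \begin{align*}
        \int_{S\bb_r(x_T)}q_{T,\ell}\longrightarrow0\qquad\text{for all rational }r,\ell>0.
    \end{align*}
    Let $\psi_T$ be an isometry with $\psi_T(O)=x_T$. By the Arzel\`a--Ascoli theorem, a subsequence of $f_T\circ\psi_T-f_T(x_T)$ converges locally uniformly to a continuous function $f$. All second differences of $f$ along geodesics vanish, so $f$ is affine along every geodesic. It is not constant because of \eqref{eq_nonconstant}.
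\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} (d)]
    The manifold is simply connected by Theorem~\ref{thm_cut}. By de Rham's theorem, it is a product $\R^k\times\mcl'$, where $\mcl'$ is homogeneous and has no Euclidean factor. As a metric subspace, $\mcl'$ has negative type $p$. If it is not a point, then Lemma~\ref{lem_affine} applies to it. But a complete manifold with a non-constant affine function is a Riemannian product with a factor $\R$, cf.\ \cite{Innami}. Hence $\mcl'$ is a point.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\appendix
\section{Appendix: convergence of conformal metrics}

\begin{proof}[Proof of Lemma~\ref{lem_convergence}]
    Let $d_R$ and $d_\infty$ be the distance functions in question, and put $v_R:=w_R-\alpha\log|z|$. Fix $x,y\in\C$ and let $L:=d_\infty(x,y)$.

    \textit{Upper bound.} The functions $e^{w_R}$ converge to $|z|^\alpha$ locally in measure and are bounded in $L^4_{\mathrm{loc}}$. So they converge in $L^3_{\mathrm{loc}}$. The functions $f_R:=d_R(x,.)$ vanish at $x$ and satisfy $|\nabla f_R|\le e^{w_R}$ almost everywhere. By Morrey's inequality, every sequence of them has a locally uniformly convergent subsequence. Any limit $f$ satisfies $f(x)=0$ and $|\nabla f|\le|z|^\alpha$ almost everywhere, so $f\le d_\infty(x,.)$. Thus $\limsup_Rd_R(x,y)\le L$.

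    \textit{Lower bound.} Let now $f:=d_\infty(x,.)$, and choose $\rho$ with $\{f\le L\}\subseteq D_\rho$. For $\eps>0$ put
    \begin{align*}
        E_R:=\{z\in D_\rho\setminus\{0\}:|v_R(z)|>\eps\}.
    \end{align*}
    We claim that $E_R$ is covered by discs whose radii have a sum tending to zero. Write $D(z,r):=z+D_r$. Suppose that $z\in D_\rho\setminus\{0\}$ and $\vartheta>0$ satisfy
    \begin{align}\label{eq_morrey}
        \int_{D(z,r)}|\nabla v_R|^{3/2}\le\vartheta r\qquad\text{for all }0<r\le1.
    \end{align}
    Since $v_R$ is continuous at $z$, the Poincar\'e inequality on the discs $D(z,2^{-j})$ gives
    \begin{align*}
        |v_R(z)|\le\frac1\pi\int_{D(z,1)}|v_R|+C\sum_{j\geq0}2^{-j}\left(2^j\vartheta\right)^{2/3}\le o(1)+C\vartheta^{2/3},
    \end{align*}
    uniformly in $z$. Fix $\vartheta$ with $C\vartheta^{2/3}<\eps/2$. For large $R$, condition \eqref{eq_morrey} then fails at every point of $E_R$. By the Vitali covering lemma, $E_R$ is covered by discs whose radii sum to at most $5\vartheta^{-1}\int_{D_{\rho+1}}|\nabla v_R|^{3/2}$. This proves the claim. Since $f$ is Lipschitz on $D_\rho$, the Lebesgue measure of $f(E_R\cup\{0\})$ tends to zero.

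    Take any smooth curve from $x$ to $y$ and stop it when $f$ first reaches $L$. The stopped curve lies in $D_\rho$, and $f$ maps it onto $[0,L]$. As $f$ is $1$-Lipschitz with respect to $d_\infty$, the part of the curve outside $E_R\cup\{0\}$ has $d_\infty$-length at least $L-o(1)$, uniformly in the curve. On this part we have $e^{w_R}\geq e^{-\eps}|z|^\alpha$. Hence $\liminf_Rd_R(x,y)\geq e^{-\eps}L$, and letting $\eps\searrow0$ finishes the proof.
\end{proof}

\end{document}
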